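\documentclass[12pt,leqno,oneside]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[authoryear,round]{natbib}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\bB}{\mathbf B}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\WR}{\mathsf{W2R}}
\newcommand{\MLR}{\mathsf{MLR}}
\newcommand{\KLR}{\mathsf{KLR}}
\newcommand{\PCR}{\mathsf{PCR}}
\newcommand{\CR}{\mathsf{CR}}
\newcommand{\IVR}{\mathsf{IVR}}
\newcommand{\KLS}{\mathsf{KLS}}
\newcommand{\MWC}{\mathsf{MWC}}
\newcommand{\ChS}{\mathsf{ChS}}
\newcommand{\UP}{\mathsf{UP}}
\DeclareMathOperator{\Low}{Low}

\begin{document}

\title{How to Win Every Bet with Any Noncomputable Oracle}
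\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A casino fixes an infinite binary sequence. The public may bet on its bits in any order and with any stakes, using any computable strategy. An insider has access to an oracle, but she must watch the bits from left to right, and all she can do is call the next bit from time to time.

We show that for every noncomputable oracle there is a sequence on which no member of the public gets rich (a \emph{Kolmogorov--Loveland random} sequence), while the insider makes infinitely many calls and all of them are correct. If the sequence is required to be Martin-L\"of random, the oracles that suffice are exactly those that are not $K$-trivial.

It follows that only computable oracles keep every computably random sequence integer-valued random, which answers a question of \citet{herbert}. It also follows that only computable oracles are low for Church, Mises--Wald--Church, or Kolmogorov--Loveland stochasticity. Our results strengthen lowness theorems of \citet{nies05} and \citet{kh}, in which the insider may use an arbitrary martingale.
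\end{abstract}

\maketitle
\noindent\textbf{Keywords:} algorithmic randomness, lowness, prediction, integer-valued martingales, stochasticity, non-monotonic betting.\\
\textbf{MSC classification:} 03D32, 68Q30.

\section{Introduction}

Whether a sequence looks random depends on who is looking. An observer may have more information than others, and she may have more ways of acting on what she knows. This paper asks how much of the first is needed to make up for an almost complete lack of the second. The answer is that any noncomputable information will do.

\subsection{An insider's game}

A casino writes down an infinite sequence of zeros and ones and covers it. Each member of the \emph{public} gets a private copy and one dollar. He uncovers bits one at a time, in any order he likes, and before uncovering a bit he may stake any part of his capital on its value. Every computable way of doing this is used by some member of the public.

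The casino has a friend, the \emph{insider}, who can consult an oracle $A$. She plays by much stricter rules. She sees the bits from left to right, and before each bit she either passes or calls its value. One wrong call disqualifies her. The casino wins if the insider makes infinitely many calls, all correct, and the capital of each member of the public stays bounded. For which oracles can the casino win?

If $A$ is computable it cannot, because some member of the public runs the insider's algorithm and stakes everything on each call. If $A$ is the halting problem it can: the casino writes down a Martin-L\"of random sequence computable from $A$, and the insider calls every bit. The difficulty lies with oracles that are noncomputable but very weak.

Here is a first attempt. The insider picks an interval of $r+1$ positions, and if the first $r$ bits there are zeros, she calls another zero. On fair coin tosses she errs with probability $2^{-r-1}$, so she can afford infinitely many such intervals if their lengths grow. The casino fills some of them with zeros. This works when $A$ supplies enough intervals that the public cannot guess. For some noncomputable oracles, however, all of the insider's intervals belong to a sparse list that can be enumerated without the oracle. Her only advantage is then that she knows how long to wait for the list. That seems to be of little use against a gambler who can leave an interval covered and come back to it later.

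\subsection{Randomness, oracles and lowness}

A sequence on which the public stays bounded is called \emph{Kolmogorov--Loveland random}. If the public must bet from left to right and must always move, we get the weaker notion of \emph{computable randomness}. If moreover all stakes are whole dollars, we get \emph{integer-valued randomness} \citep{bst}. The older notions of \emph{stochasticity} replace betting with the selection of a subsequence, and require its limiting frequency of ones to be $1/2$.

An oracle is \emph{low} for a pair of such notions $\cC\subseteq\cD$ if every sequence that is random in the sense of $\cC$ is random in the sense of $\cD$ relative to the oracle. The class of these oracles is denoted $\Low(\cC,\cD)$. It grows as $\cC$ gets stronger or $\cD$ gets weaker. Thus the wider the gap between the two notions, the harder it is to prove that the class is small.

\citet{nies05} proved that only computable oracles are low for computable randomness. \citet{herbert} proved the same for integer-valued randomness, and asked what happens between the two (his Question 3.1):
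\begin{itemize}
\item[$(*)$] For which $A$ is every computably random sequence integer-valued random relative to $A$?
\end{itemize}
Neither theorem decides this. A real-valued martingale can exploit a weak oracle by spreading tiny stakes over many guesses, and a gambler who bets whole dollars cannot.

\subsection{Our contribution}

Theorem~\ref{thm:main} says that the casino wins the insider's game if and only if $A$ is noncomputable. In particular, the answer to $(*)$ is that $A$ must be computable. The theorem also determines the lowness class of every pair of notions between Kolmogorov--Loveland randomness and unpredictability (Corollary~\ref{cor:low}). This range includes the three classical notions of stochasticity.

The strongest earlier result in this direction is due to \citet{kh}. Building on the recent separation of Kolmogorov--Loveland randomness from Martin-L\"of randomness \citep{lm}, he showed that every noncomputable oracle computes a martingale that succeeds on some Kolmogorov--Loveland random sequence. We replace the martingale with a gambler who stakes one dollar at a time and never loses. The construction is self-contained, and it includes a short proof of the separation itself.

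Section~\ref{sec:results} states the results and compares them with earlier work. Section~\ref{sec:info} treats oracles that give the insider secret information, and Section~\ref{sec:time} treats oracles that give her time. Section~\ref{sec:further} explains why the insider cannot be weakened further in two natural ways, and lists some questions.

\section{Definitions and Results}\label{sec:results}

Sequences are elements of $2^\N$, and $\lambda$ is the fair-coin measure. We write $X\restriction n$ for $X(0)\cdots X(n-1)$. For finite sets of positions, $B<B'$ means $\max B<\min B'$, and we then say that $B'$ lies \emph{beyond} $B$.

\begin{definition}
A \emph{predictor} is a total function $\pi\colon\{0,1\}^*\to\{0,1,\bot\}$. It \emph{predicts} $X$ if $\pi(X\restriction n)\neq\bot$ for infinitely many $n$, and $\pi(X\restriction n)=X(n)$ for every such $n$. A sequence is \emph{$A$-predictable} if some $A$-computable predictor predicts it. The class of sequences that are not $A$-predictable is denoted $\UP^A$.
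\end{definition}

Without the oracle, this is the total strong predictability of \citet{tadaki}. Allowing finitely many wrong calls gives the same notion, since the predictor can pass on an initial segment. Unpredictability is a very weak requirement. For example, a sufficiently generic sequence is unpredictable, although it violates the law of large numbers.

\begin{definition}
A \emph{strategy} is a partial computable function that maps the list of bits seen so far to a position not yet read and a rational stake $h\in[-1,1]$. The bit at that position is then read, and the capital is multiplied by $1+h$ if it is $1$ and by $1-h$ if it is $0$. The initial capital is $1$. If the function is undefined, the strategy makes no further moves. It \emph{succeeds} on $X$ if its capital is unbounded. The class of sequences on which no strategy succeeds is denoted $\KLR$.
\end{definition}

Requiring totality, or allowing computable real stakes, does not change $\KLR$; see \citet{mmnrs}.

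We recall the other notions briefly and refer to \citet{dh} and \citet{nies09} for details. The Martin-L\"of random sequences form the class $\MLR$, and the sequences that belong to no null $\Pi^0_2$ class (the \emph{weakly 2-random} ones) form $\WR$. The classes $\PCR$, $\CR$ and $\IVR$ consist of the sequences on which every partial computable, computable, and computable integer-valued nonnegative martingale, respectively, is bounded. The classes $\ChS$, $\MWC$ and $\KLS$ of Church, Mises--Wald--Church and Kolmogorov--Loveland stochastic sequences are defined by total monotonic, partial monotonic, and non-monotonic computable selection rules, respectively. A superscript $A$ denotes relativization. For every oracle,
\begin{equation}\label{eq:chain}
\begin{gathered}
\MLR^A\subseteq\KLR^A\subseteq\PCR^A\subseteq\CR^A\subseteq\IVR^A\subseteq\UP^A,\\
\KLR^A\subseteq\KLS^A\subseteq\MWC^A\subseteq\ChS^A\subseteq\UP^A,
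\end{gathered}
\end{equation}
and $\WR\subseteq\MLR$. The last inclusion in each line is immediate, and the others are standard. Indeed, if $\pi$ predicts $X$, then staking one dollar on each call, as long as there is one to stake, wins an unbounded amount. Also, some value is called infinitely often, and selecting the positions where it is called gives a constant subsequence.

For $\cC\subseteq\cD$ let $\Low(\cC,\cD)=\{A:\cC\subseteq\cD^A\}$. The oracles in $\Low(\cC,\cC)$ are \emph{low for $\cC$}.

Let $K$ denote prefix-free complexity. An oracle $A$ is \emph{$K$-trivial} if $K(A\restriction n)\le K(n)+O(1)$. It has \emph{hyperimmune degree} if it computes a function that no computable function dominates. We use the following known facts.
\begin{enumerate}
\item[(F1)] $A$ is $K$-trivial if and only if $K(m)\le K^A(m)+O(1)$, if and only if $\MLR^A=\MLR$ \citep{nies05}.
\item[(F2)] Every $K$-trivial set is $\Delta^0_2$ (Chaitin; see \citealp{nies09}), and every noncomputable $\Delta^0_2$ set has hyperimmune degree \citep{mm}.
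\item[(F3)] If a c.e.\ set of pairs $(m,r)$ satisfies $\sum 2^{-r}<\infty$, then $K(m)\le r+O(1)$ for the pairs in the set (the Kraft--Chaitin theorem; see \citealp{dh}).
\end{enumerate}

The next two theorems correspond to the two advantages that an oracle can give to the insider.

\begin{theorem}\label{thm:info}
If $A$ is not $K$-trivial, then some weakly 2-random sequence is $A$-predictable.
\end{theorem}

\begin{theorem}\label{thm:time}
If $A$ has hyperimmune degree, then some Kolmogorov--Loveland random sequence is $A$-predictable.
\end{theorem}

By (F2), every noncomputable oracle satisfies the hypothesis of at least one of them. Together with \eqref{eq:chain}, this gives our main result.

\begin{theorem}\label{thm:main}
Some Kolmogorov--Loveland random sequence is $A$-predictable if and only if $A$ is noncomputable.
\end{theorem}

\begin{cor}\label{cor:low}
Let $\cD$ be a notion with $\MLR^A\subseteq\cD^A\subseteq\UP^A$ for every $A$, such as any of the notions in \eqref{eq:chain}.
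\begin{enumerate}
\item If $\KLR\subseteq\cC\subseteq\cD$, then $\Low(\cC,\cD)$ is the class of computable sets.
\item $\Low(\MLR,\cD)=\Low(\WR,\cD)$ is the class of $K$-trivial sets.
\end{enumerate}
\end{cor}

\begin{proof}
(1) A computable $A$ has $\cD^A=\cD\supseteq\cC$. For any other $A$, Theorem~\ref{thm:main} gives a member of $\cC$ outside $\UP^A$, hence outside $\cD^A$.

(2) If $A$ is $K$-trivial, then $\WR\subseteq\MLR=\MLR^A\subseteq\cD^A$ by (F1). Otherwise Theorem~\ref{thm:info} gives a member of $\WR$ outside $\cD^A$.
\end{proof}

Taking $\cC=\CR$ and $\cD=\IVR$ in part (1) answers $(*)$. Taking $\cC=\cD$ shows that only computable oracles are low for $\ChS$, for $\MWC$, or for $\KLS$; we are not aware of an earlier determination of these three classes. The same conclusion holds for left-to-right gamblers whose stakes are confined to any set that contains $0$ and $1$.

Several cases of the corollary were known. In part (1), the pair $(\CR,\CR)$ is due to \citet{nies05}, the pair $(\IVR,\IVR)$ to \citet{herbert}, and the pair $(\KLR,\CR)$, which includes $(\KLR,\KLR)$, to \citet{kh}. In part (2), \citet{nies05} determined $\Low(\MLR,\CR)$; see \citet{bm} for related results, including those on weak 2-randomness. The division into oracles that are not $K$-trivial and oracles of hyperimmune degree follows \citet{nies05} and \citet{kh}.

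The proof of Theorem~\ref{thm:info} codes the descriptions available to $A$ by independent events, as in \citet{nies05} and \citet{kms}. The additional task is to keep the sequence away from every wrong call.

The proof of Theorem~\ref{thm:time} takes its general plan from \citet{lm}, who in turn credit Petrovi\'c with the use of congruence conditions. The plan is to condition on systems of parity equations on disjoint finite sets, such that each strategy either reads a whole set or reads too little of it to learn anything, and to choose the right-hand sides by averaging. Using a fast-growing function as a time limit for the programs that produce the systems is the idea of \citet{kh}, and goes back to \citet{bn}.

That plan does not by itself give a predictor. The oracle cannot tell which programs the casino has used, and different programs may produce contradictory systems on the same positions. A martingale can divide its capital among them, whereas a predictor must choose. We remove the conflict by giving every equation a variable reserved for it. This requires freedom to add prescribed positions to the systems. \citet{lm} work with positions that the strategies are \emph{most} likely to read, which gives no such freedom. We work with finite sets that the strategies are \emph{least} likely to read completely, and such a set may be enlarged at will. This choice also lets us use one explicit code, and dispense with their weak limits, random matrices and normalization of stakes.

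\section{Proof of Theorem~\ref{thm:info}}\label{sec:info}

Throughout this section $A$ is not $K$-trivial. We carry out the first attempt described in the introduction.

\subsection{The intervals}

Partition $\N$ computably into intervals $J_i$, indexed by the triples $i=(m,r,s)\in\N^3$, so that $J_i$ has $r+1$ elements. Let $W_i$ be the set of sequences that are zero throughout $J_i$. Let $E_i$ be the set of sequences that are zero at the first $r$ positions of $J_i$ and one at the last. Both sets have measure $w_i=2^{-r-1}$. The \emph{weight} of a set of triples is the sum of its numbers $w_i$.

Let $S$ consist of the triples $(m,r,s)$ such that $s$ is the least number of steps in which some program of length $r$ outputs $m$ on the universal prefix-free machine with oracle $A$. Then $S$ is $A$-computable, and its weight is at most $1/2$ by Kraft's inequality.

The predictor calls $0$ at the last position of $J_i$ if $i\in S$ and the earlier bits in $J_i$ are all zeros. Everywhere else it passes. It makes no wrong call on the closed set
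\[
Q=2^\N\setminus\bigcup_{i\in S}E_i,
\]
whose measure is at least $1/2$. So it predicts every $X\in Q$ that belongs to $W_i$ for infinitely many $i\in S$.

\begin{lemma}\label{lem:escape}
If $I$ is a c.e.\ set of triples of finite weight, then $S\setminus I$ is infinite.
\end{lemma}

\begin{proof}
Otherwise $I\cup S$ is c.e.\ and has finite weight. The pairs $(m,r)$ that occur in its triples form a c.e.\ set with $\sum2^{-r}<\infty$, and this set contains $(m,K^A(m))$ for every $m$. By (F3), $K(m)\le K^A(m)+O(1)$, which contradicts (F1).
\end{proof}

\subsection{The casino sequence}

The following lemma lets the casino grant one more correct call without giving up any earlier commitment.

\begin{lemma}\label{lem:hit}
Let $P$ be a $\Pi^0_1$ class with $\lambda(P\cap Q)>0$. Then $\lambda(P\cap Q\cap W_i)>0$ for infinitely many $i\in S$.
\end{lemma}

\begin{proof}
By the Lebesgue density theorem there is a string $\sigma$ with $\lambda_\sigma(P\cap Q)\ge3/4$, where $\lambda_\sigma$ is $\lambda$ conditioned on extending $\sigma$. We consider only triples with $\min J_i\ge|\sigma|$, which excludes finitely many. Under $\lambda_\sigma$ their events $W_i$ are independent and have probabilities $w_i$. Therefore the functions
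\[
u_i=\frac{\one_{W_i}-w_i}{\sqrt{w_i(1-w_i)}}
\]
are orthonormal in $L^2(\lambda_\sigma)$.

Let $I$ be the set of these triples for which $\lambda_\sigma(P\mid W_i)<1/2$. It is c.e., because $P$ is effectively closed. For $i\in I$,
\[
\langle\one_P,u_i\rangle^2=\frac{w_i}{1-w_i}\bigl(\lambda_\sigma(P\mid W_i)-\lambda_\sigma(P)\bigr)^2\ge\frac{w_i}{16}.
\]
By Bessel's inequality the weight of $I$ is at most $16$. By Lemma~\ref{lem:escape}, infinitely many of the triples under consideration lie in $S\setminus I$.

Take such an $i$, and let $Q_i\supseteq Q$ be the complement of $\bigcup_{j\in S\setminus\{i\}}E_j$. This set does not depend on the bits in $J_i$, and $Q_i\cap W_i=Q\cap W_i$. Hence $\lambda_\sigma(Q\mid W_i)=\lambda_\sigma(Q_i)\ge3/4$. Since $\lambda_\sigma(P\mid W_i)\ge1/2$, we get $\lambda_\sigma(P\cap Q\mid W_i)\ge1/4$.
\end{proof}

List all null $\Pi^0_2$ classes as $Z_1,Z_2,\ldots$. We build $\Pi^0_1$ classes $2^\N=P_0\supseteq P_1\supseteq\cdots$ with $\lambda(P_n\cap Q)>0$. Given $P_{n-1}$, use Lemma~\ref{lem:hit} to choose a new $i_n\in S$ with $\lambda(P_{n-1}\cap Q\cap W_{i_n})>0$. Choose an effectively open set $O_n\supseteq Z_n$ whose measure is smaller than this number, and put $P_n=(P_{n-1}\cap W_{i_n})\setminus O_n$.

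By compactness there is a sequence in $Q\cap\bigcap_nP_n$. It avoids every $Z_n$, so it is weakly 2-random. It belongs to $Q$ and to every $W_{i_n}$, so it is $A$-predictable. This proves Theorem~\ref{thm:info}.

\section{Proof of Theorem~\ref{thm:time}}\label{sec:time}

Throughout this section $g$ is an $A$-computable function that no computable function dominates. We may assume that $g$ is nondecreasing. We construct a predictor and a probability measure $\mu$, such that $\mu$-almost every sequence is Kolmogorov--Loveland random and is predicted with finitely many errors.

\subsection{The predictor}

Partition $\N$ into uniformly computable infinite sets $N_{x,k}$, for $x,k\in\N$. For $k\ge1$, an \emph{$(x,k)$-system} is a list of $k$ equations over $\F_2$,
\[
X(p_j)=z_j+\sum_{a\in\Gamma_j}X(a)\qquad(j=1,\ldots,k),
\]
where $p_1<\cdots<p_k$ belong to $N_{x,k}$ and $\Gamma_j\subseteq[0,p_j)$. We call $p_j$ the \emph{pivot} of its equation. The positions in $\Gamma_j$ need not belong to $N_{x,k}$.

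Fix an effective list of all programs with two inputs. Say that $(x,k)$ is \emph{accepted} if $x<k$ and program number $x$, on input $(x,k)$, outputs an $(x,k)$-system within $g(k)$ steps. The oracle can decide this and find the system.

At a position $p\in N_{x,k}$ the predictor checks whether $(x,k)$ is accepted, $p$ is the last pivot of its system, and the first $k-1$ equations hold. If so, it calls the value of $X(p)$ that satisfies the last equation. Otherwise it passes. This is an $A$-computable predictor.

For an accepted pair, let $W_{x,k}$ be the event that all $k$ equations hold, and let $E_{x,k}$ be the event that only the last one fails. The predictor makes a correct call on each $W_{x,k}$, and each wrong call corresponds to some $E_{x,k}$.

All equations of all accepted systems have different pivots. Given $X\restriction p$, the equation with pivot $p$ holds with probability $1/2$, and the equations with smaller pivots are already decided. Consequently,
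\begin{equation}\label{eq:indep}
\text{\parbox{0.8\textwidth}{under $\lambda$, the equations of the accepted systems hold independently, each with probability $1/2$.}}
\end{equation}

\subsection{Keeping track of the public}

Before giving the definitions we describe the casino's plan. It imposes one accepted system after another. Each system is spread over many cells, and reveals nothing to a gambler who has read fewer than half of them. The casino waits for a while before it fixes the right-hand side. It hopes that each gambler either has read all the cells by then, or will never read half of them. Gamblers of the first kind have already placed their bets on the system, so the casino can choose the right-hand side that is worst for them. Gamblers of the second kind do not notice the system.

There is a further danger. A gambler who skipped an earlier system might read a later one, learn something from it, and return to bet on the earlier one. So a gambler who skips one system must, with high probability, skip all later ones. The casino achieves both aims by choosing cells that are as unlikely as possible to be read completely.

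We now set up the bookkeeping. Consider strategies numbered $1,\ldots,n$, with rational \emph{thresholds} $c_1,\ldots,c_n>1$. Let $\Omega=\{1,\ldots,n\}\times2^\N$, where $(e,X)$ stands for running strategy $e$ on $X$. A set $W\subseteq2^\N$ is identified with $\{1,\ldots,n\}\times W$.

Each strategy performs one step of computation, and reads at most one bit, per unit of time. The \emph{record} at time $t$ consists of $e$, the positions read so far, and their values. There are finitely many records at time $t$, and they can be computed from $t$. The event corresponding to a record fixes $e$ and the bits read, and places no restriction on the other bits. Let $\cF_t$ be the algebra generated by these events, and let $\cF_\infty$ be the $\sigma$-algebra generated by all the $\cF_t$.

For a finite set $B$ of positions, let $D_t(B)$ be the event that all of $B$ has been read by time $t$, and let $D(B)=\bigcup_tD_t(B)$. Note that $D(B\cup B')=D(B)\cap D(B')$.

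Let $R$ be the event that the capital ever reaches the threshold. Let $f_t$ be $1$ if this has happened by time $t$, and otherwise let it be the capital at time $t$ divided by the threshold. For each $e$, the process $f_t$ is a supermartingale under $\lambda$ with values in $[0,1]$, and so $\lambda(R\mid\cF_t)\le f_t$.

A \emph{block sequence} is a computable sequence $\bB=(B_i)$ of nonempty finite sets, given by their lists of elements, with $B_1<B_2<\cdots$.

\begin{definition}\label{def:state}
A \emph{state} consists of strategies and thresholds as above, together with the following data.
\begin{enumerate}
\item For each $e$, a rational weight $a_e>0$, a finite set $T_e$ of positions, and a nonempty set $C_e\subseteq2^\N$ that depends only on the bits in $T_e$. These define the finite measure $\nu$ on $\Omega$ whose restriction to $\{e\}\times2^\N$ is $a_e\lambda(\,\cdot\mid C_e)$.
\item A time $t_0$ and an event $H\in\cF_{t_0}$, such that at every $(e,X)\in H$ all of $T_e$ has been read by time $t_0$.
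\item An event $V\in\cF_\infty$ with $R\subseteq V$ and $V\cap H=R\cap H$.
\item A block sequence $\bB$.
\end{enumerate}
The \emph{risk} of the state is
\[
\Phi=\int_Hf_{t_0}\,d\nu+\nu(V\setminus H)+\eta,\qquad\text{where}\quad
\eta=\limsup_{i\to\infty}\nu\bigl(D(B_i)\setminus(H\cup V)\bigr).
\]
\end{definition}

Informally, $H$ holds the runs that have read every system in time, and $V$ holds the runs that the casino has written off. The term $\eta$ measures the other runs that may still read a future block.

A record in $H$ at a time $t\ge t_0$ determines whether $X\in C_e$. Given such a record, the unread bits are therefore independent and fair under $\nu$. It follows that for $t\ge t_0$ and every $E\in\cF_t$ contained in $H$,
\begin{equation}\label{eq:fair}
\nu(R\cap E)\le\int_Ef_t\,d\nu\qquad\text{and}\qquad\int_Hf_t\,d\nu\le\int_Hf_{t_0}\,d\nu.
\end{equation}
Since $R\setminus H\subseteq V\setminus H$, we obtain
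\begin{equation}\label{eq:risk}
\nu(R)\le\Phi.
\end{equation}

\subsection{Hiding a syndrome}

Fix a state and $k\ge1$. Let $(Y_v)_{v\in\F_2^k}$ be pairwise disjoint nonempty finite sets of positions, called \emph{cells}, that are disjoint from every $T_e$. The \emph{syndrome} of $X$ is
\[
s(X)=\sum_{v\in\F_2^k}\Bigl(\sum_{a\in Y_v}X(a)\Bigr)v\ \in\F_2^k.
\]
This is the parity-check map of the Hamming code, applied to the parities of the cells. Under $\lambda$ it is uniformly distributed and independent of each $C_e$.

For $z\in\F_2^k$, let $\nu_z$ be the measure obtained by replacing each $C_e$ with $C_e\cap\{s=z\}$. Then $\nu_z(E)=2^k\nu(E\cap\{s=z\})$, so $\nu$ is the average of the $\nu_z$. Let $L_t$ be the event that at least $2^{k-1}$ cells have been read completely by time $t$, and let $L=\bigcup_tL_t$.

\begin{lemma}\label{lem:hide}
For every $z$, every $t$, and every $E\in\cF_\infty$,
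\[
\nu_z(E\setminus L)=\nu(E\setminus L)\qquad\text{and}\qquad\nu_z(L\setminus L_t)=\nu(L\setminus L_t).
\]
\end{lemma}

\begin{proof}
Condition $\nu$ on a record at time $u$ that has positive measure and lies outside $L_u$. The parities of the cells not yet read completely are independent fair bits, and the other parities are fixed. There are more than $2^{k-1}$ such cells, so their indices span $\F_2^k$. Hence $s$ is uniformly distributed given the record. It follows that $\nu_z$ and $\nu$ agree on all events of $\cF_u$ that are disjoint from $L_u$.

If $E\in\cF_t$, then $E\setminus L$ is the decreasing intersection of the events $E\setminus L_u$, $u\ge t$. So the finite measures $E\mapsto\nu_z(E\setminus L)$ and $E\mapsto\nu(E\setminus L)$ agree on the algebra $\bigcup_t\cF_t$, and therefore on $\cF_\infty$. Finally, $L\setminus L_t$ is the difference of $\Omega\setminus L_t$ and its subset $\Omega\setminus L$, and the two measures agree on both.
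\end{proof}

\subsection{Adding one system}

The next lemma is the core of the construction.

\begin{lemma}\label{lem:step}
Suppose we are given a state with risk $\Phi$, a rational $\ve>0$, and a number $b$ larger than all elements of the sets $T_e$. There are an accepted pair $(x,k)$ and a finite set $U\subseteq[b,\infty)$ containing all positions of its system, with the following property. Some state with the same strategies, thresholds and weights, and with $T_e\cup U$ and $C_e\cap W_{x,k}$ in place of $T_e$ and $C_e$, has risk at most $\Phi+9\ve$.
\end{lemma}

\begin{proof}
\emph{The blocks.} Say that one block sequence \emph{absorbs} another if each of its blocks contains a block of the other. This relation is reflexive and transitive. Let
\[
\gamma=\inf\Bigl\{\limsup_{i\to\infty}\nu(D(B'_i)):\ \bB'\text{ is a block sequence that absorbs }\bB\Bigr\}.
\]
Choose $\bB'$ absorbing $\bB$ for which the limit superior is less than $\gamma+\ve$. Different blocks of $\bB'$ contain different blocks of $\bB$. So, after deleting finitely many blocks of $\bB'$, we have for every $i$
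\begin{equation}\label{eq:blocks}
\min B'_i\ge b,\qquad\nu(D(B'_i))<\gamma+\ve,\qquad\nu\bigl(D(B'_i)\setminus(H\cup V)\bigr)<\eta+\ve.
\end{equation}
Fix a rational $q$ with $\gamma-\ve<q<\gamma$; it may be negative.

\emph{The program.} For each $x$ we define sets $U_{x,1}<U_{x,2}<\cdots$ recursively. To define $U_{x,k}$, take the first $2^k$ blocks of $\bB'$ beyond $U_{x,k-1}$ (for $k=1$, the first two blocks), and index them by $\F_2^k$ in lexicographic order. Take the first $k$ elements $p_1<\cdots<p_k$ of $N_{x,k}$ beyond these blocks. Add $p_j$ to the block indexed by the $j$th unit vector. The resulting sets are the cells $Y_v$, and $U_{x,k}$ is their union.

On input $(x,k)$, the program computes these cells and searches for the least $t\ge t_0$ such that the event
\[
G=D_t(U_{x,k})\qquad\text{satisfies}\qquad\nu(G)>q.
\]
If it finds one, it forms the $\cF_t$-measurable function
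\[
\psi=f_t\,\one_{H\cap G}+\one_{L_t\setminus(H\cap G)}
\]
and takes the first $z\in\F_2^k$ that minimizes $\int\psi\,d\nu_z$. It then outputs the $k$ coordinates of the equation $s(X)=z$. The $j$th coordinate involves $p_j$, and otherwise only positions smaller than $p_1$. So the output is an $(x,k)$-system. Since $\nu$ is the average of the $\nu_z$, the chosen $z$ satisfies
\begin{equation}\label{eq:min}
\int\psi\,d\nu_z\le\int\psi\,d\nu.
\end{equation}

All quantities that the program compares are rational numbers computable from finite data: the strategies, $c_e$, $a_e$, $C_e$, $t_0$, $H$, $q$, and an index for $\bB'$. The program uses neither $V$ nor the oracle. From now on let $x$ be its number in our list.\footnote{There is no circularity here. The program was defined for all inputs $(x,k)$, and we now feed it its own number.} Write $U_k=U_{x,k}$, and let $\Lambda$ be the c.e.\ set of those $k\ge1$ for which it halts on $(x,k)$. For $k\in\Lambda$, write $G_k$ for the event $G$ that it finds.

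\emph{Infinitely many pairs $(x,k)$ are accepted.} The block sequence $(U_k)$ absorbs $\bB'$, and hence $\bB$. Therefore $\limsup_k\nu(D(U_k))\ge\gamma>q$, and $\Lambda$ is infinite. Suppose that, for some $k_0$, the running time on $(x,k)$ exceeds $g(k)$ for all $k\ge k_0$ in $\Lambda$. Given $m$, find the first $k\ge\max\{m,k_0\}$ enumerated into $\Lambda$, and let $h(m)$ be the running time on $(x,k)$. Then $h$ is computable and $g(m)\le g(k)<h(m)$, contrary to the choice of $g$.

\emph{Few runs read half of the cells without reading all of them in time.} Let $k\in\Lambda$. The fraction of cells that are eventually read completely is $1$ on $G_k$, and at least $1/2$ on $L\setminus G_k$. Each cell contains a block of $\bB'$, so by \eqref{eq:blocks},
\[
\nu(G_k)+\tfrac12\nu(L\setminus G_k)\le2^{-k}\sum_v\nu(D(Y_v))<\gamma+\ve.
\]
Since $\nu(G_k)>\gamma-\ve$, this gives
\begin{equation}\label{eq:late}
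\nu(L\setminus G_k)<4\ve.
\end{equation}

\emph{Few runs skip this system and read a later block.} We claim that for all but finitely many $k\in\Lambda$,
\begin{equation}\label{eq:return}
\nu\bigl(D(B'_i)\setminus G_k\bigr)\le4\ve\qquad\text{whenever }B'_i>U_k.
\end{equation}
The pairs $(k,i)$ with $k\in\Lambda$ that violate \eqref{eq:return} form a c.e.\ set, because $\nu(D(B'_i)\setminus G_k)$ is the supremum of the computable rationals $\nu(D_u(B'_i)\setminus G_k)$. If the claim fails, we can therefore compute a sequence of violating pairs with
\[
U_{k_1}<B'_{i_1}<U_{k_2}<B'_{i_2}<\cdots.
\]
The sets $U_{k_j}\cup B'_{i_j}$ form a block sequence that absorbs $\bB$. For each violating pair $(k,i)$, \eqref{eq:blocks} gives
\begin{align*}
\nu\bigl(D(U_k\cup B'_i)\bigr)
&\le\nu\bigl(D(B'_i)\cap G_k\bigr)+\nu\bigl(D(U_k)\setminus G_k\bigr)\\
&<(\gamma+\ve-4\ve)+(\gamma+\ve-q)<\gamma-\ve.
\end{align*}
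This contradicts the definition of $\gamma$ and proves the claim.

\emph{The new state.} Fix $k$ such that $(x,k)$ is accepted and \eqref{eq:return} holds. Let $U=U_k$, and let $t$, $G$, $z$, $L_t$ and $L$ refer to this $k$. Note that $G\subseteq L_t\subseteq L$ and $W_{x,k}=\{s=z\}$. The new state has measure $\nu_z$, time $t$, events
\[
H'=H\cap G,\qquad V'=V\cup(L\setminus H'),
\]
and the block sequence consisting of the blocks of $\bB'$ beyond $U$. On $H'$ all of $T_e\cup U$ has been read by time $t$. Also $R\subseteq V'$ and $V'\cap H'=V\cap H'=R\cap H'$. So Definition~\ref{def:state} is satisfied.

We first bound the last term of the new risk. We have $L\subseteq H'\cup V'$. By Lemma~\ref{lem:hide} and \eqref{eq:return}, for every $B'_i>U$,
\[
\nu_z\bigl(D(B'_i)\setminus(H'\cup V')\bigr)\le\nu_z\bigl(D(B'_i)\setminus L\bigr)=\nu\bigl(D(B'_i)\setminus L\bigr)\le4\ve.
\]

Next, $V'\setminus H'=(V\cup L)\setminus H'$ is the disjoint union of $L_t\setminus H'$, $L\setminus L_t$ and $V\setminus L$. By \eqref{eq:min} and Lemma~\ref{lem:hide}, the other two terms satisfy
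\begin{equation}\label{eq:back}
\begin{split}
\int_{H'}f_t\,d\nu_z+\nu_z(V'\setminus H')
&=\int\psi\,d\nu_z+\nu_z(L\setminus L_t)+\nu_z(V\setminus L)\\
&\le\int\psi\,d\nu+\nu(L\setminus L_t)+\nu(V\setminus L)\\
&=\int_{H'}f_t\,d\nu+\nu(V'\setminus H').
\end{split}
\end{equation}
Splitting first according to membership in $V$, and using $V\cap H=R\cap H$, we see that
\[
V'\setminus H'\subseteq(V\setminus H)\cup\bigl(R\cap(H\setminus G)\bigr)\cup(L\setminus G)\cup\bigl(G\setminus(H\cup V)\bigr).
\]
The second set has $\nu$-measure at most $\int_{H\setminus G}f_t\,d\nu$, by \eqref{eq:fair}. The third has measure less than $4\ve$, by \eqref{eq:late}. The fourth has measure less than $\eta+\ve$, by \eqref{eq:blocks}, since $U$ contains a block of $\bB'$. Hence the right-hand side of \eqref{eq:back} is at most
\[
\int_Hf_t\,d\nu+\nu(V\setminus H)+\eta+5\ve\le\Phi+5\ve,
\]
where we used \eqref{eq:fair} again. The new risk is thus at most $\Phi+9\ve$.
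\end{proof}

\subsection{The casino measure}

List the strategies so that each of them appears infinitely often. Start from the state with no strategies, time $0$, and the block sequence of singletons. Its risk is $0$.

Stage $n\ge1$ produces an accepted pair $(x_n,k_n)$, its event $W^n=W_{x_n,k_n}$, and a finite set $U^n$ that contains the positions of its system. Put $\ell_n=k_1+\cdots+k_{n-1}$. First add the $n$th strategy to the state, with
\[
a_n=2^{n+\ell_n},\qquad c_n=2^na_n,\qquad T_n=\emptyset,\qquad C_n=2^\N.
\]
Put all of $\{n\}\times2^\N$ into $H$, and let $V$ agree with $R$ there. This raises the risk by at most $a_n/c_n=2^{-n}$. Then apply Lemma~\ref{lem:step} with $9\ve=2^{-n}$ and with $b$ larger than all elements of the earlier sets $U^j$.

The risk never exceeds $2$. After stage $n$ we have $C_e=W^e\cap\cdots\cap W^n$ for each $e\le n$.

Let $\mu_e$ be the probability measure under which, for every $n\ge e$, the bits in $U^n$ are uniformly distributed subject to $W^n$. These groups of bits are independent of each other, and all remaining bits are independent and fair. Since $U^1<U^2<\cdots$, every clopen set $O$ satisfies
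\begin{equation}\label{eq:limit}
\mu_e(O)=\lambda(O\mid W^e\cap\cdots\cap W^n)\qquad\text{for all large }n.
\end{equation}
The casino draws its sequence from $\mu=\mu_1$.

\emph{The public stays bounded.} The event that the $e$th strategy reaches $c_e$ by a given time is clopen. By \eqref{eq:risk} and \eqref{eq:limit}, its $\mu_e$-measure is at most $2/a_e$. Hence the $\mu_e$-probability that this strategy succeeds is at most $2/a_e$. The measure $\mu$ is $\mu_e$ conditioned on $W^1\cap\cdots\cap W^{e-1}$, an event of $\mu_e$-probability $2^{-\ell_e}$. So the $\mu$-probability of success is at most $2^{\ell_e}\cdot2/a_e=2^{1-e}$. Each strategy has arbitrarily large indices $e$, and therefore $\mu$-almost every sequence is Kolmogorov--Loveland random.

\emph{The insider wins.} Almost surely all the events $W^n$ occur. The pairs $(x_n,k_n)$ are distinct, because the sets $U^n$ are disjoint, so the predictor makes infinitely many correct calls. If an accepted pair $(x,k)$ is one of the $(x_n,k_n)$, then $\mu(E_{x,k})=0$. If it is not, then $\mu(E_{x,k})=2^{-k}$, by \eqref{eq:indep} and \eqref{eq:limit}. Accepted pairs have $x<k$, and $\sum_kk2^{-k}<\infty$. By the Borel--Cantelli lemma, the predictor almost surely makes only finitely many wrong calls.

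Thus $\mu$-almost every sequence is both Kolmogorov--Loveland random and $A$-predictable. This proves Theorem~\ref{thm:time}.

\section{Extensions and Further Research}\label{sec:further}

\subsection{Extensions}

Our insider has two abilities: she may pass, and she may watch the bits on which she passes. Theorem~\ref{thm:main} fails without either of them.

Suppose that her calls do not depend on the bits she has seen. Then the sequences she predicts form a null $\Pi^0_1(A)$ class. Suppose instead that she may choose her rational stakes freely, but must stake at least one dollar in every round. Then the sequences on which she never goes into debt form a $\Pi^0_1(A)$ class, which is null because a nonnegative martingale converges almost surely. \citet{gm} proved that if $A$ is not high and computes no diagonally noncomputable function, then no computably random sequence belongs to a null $\Pi^0_1(A)$ class. This applies, for example, to every low c.e.\ set.

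The proof of Theorem~\ref{thm:info} also works when the public has an oracle $A_0$ of its own. Let the classes $P_n$ and $Z_n$ and the set $I$ be effective relative to $A_0$. The conclusion is that some member of $\MLR^{A_0}$ is $A$-predictable unless $K^{A_0}(m)\le K^A(m)+O(1)$. By \citet{kms}, this inequality is equivalent to $\MLR^{A_0}\subseteq\MLR^A$, that is, to $A\le_{LR}A_0$. Hence
\[
A\le_{LR}A_0\qquad\text{if and only if}\qquad\MLR^{A_0}\subseteq\UP^A.
\]

Finally, Section~\ref{sec:time} contains a proof of the theorem of \citet{lm} that $\KLR\neq\MLR$. Drop the time limit and enumerate the solution sets of all $(x,k)$-systems with $x<k$ that program $x$ outputs on input $(x,k)$. Their measures have a finite sum, so they form a Solovay test, and $\mu$-almost every sequence fails it.

\subsection{Further Research}

The following questions are left open here.
\begin{itemize}
\item Which oracles let a gambler who must stake exactly one dollar in every round succeed on some computably random sequence? The discussion above shows that noncomputability is not enough.
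\item Is $\CR^{A_0}\subseteq\UP^A$ equivalent to $\CR^{A_0}\subseteq\CR^A$ for all pairs of oracles? Corollary~\ref{cor:low} gives this when $A_0$ is computable.
\item The correct calls in Theorem~\ref{thm:time} are very sparse. How does the best possible rate of calls depend on the oracle?
\end{itemize}

\end{document}
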